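\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Amenability, irreducible components, and G-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Krupi\'nski and Pillay: the theory of a countable $\omega$-categorical structure with amenable automorphism group is G-compact, also over every finite set of parameters. The proof uses no stabilizer theorem and no stability theory. An invariant measure yields a canonical cover of each orbit of finite tuples by finitely many ``irreducible components'', and the theorem follows by compactness.

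With a transfinite induction in place of a finite one, the argument applies to all amenable theories. It lowers the bound of Hrushovski, Krupi\'nski and Pillay on the diameters of their Lascar strong types from $4$ to $2$, which is optimal.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Amenability is known to imply G-compactness in three settings of increasing generality:
\begin{enumerate}
\item[(1)] for $\omega$-categorical structures with amenable automorphism group \cite{KrPi},
\item[(2)] for theories whose amenability is witnessed by $\emptyset$-definable Keisler measures \cite[Section 3]{HKP2},
\item[(3)] for all amenable theories \cite[Section 4]{HKP2}.
\end{enumerate}
Each setting has its own proof, and each of these proofs rests on a substantial piece of theory. Our goal is to prove the implication directly from the definitions.

The notion of G-compactness goes back to Lascar \cite{La}. A complete theory $T$ is {\em G-compact} when its Lascar Galois group $\gal_L(T)$ is Hausdorff, or equivalently, when the canonical map $\gal_L(T)\to\gal_{KP}(T)$ onto the Kim-Pillay Galois group is injective. In terms of tuples, this says that Lascar and Kim-Pillay strong types are the same. Lascar's original definition asks for this over every finite set of parameters. The following is the main result of Krupi\'nski and Pillay \cite[Theorem 0.7]{KrPi}, in this stronger form.

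\begin{thm}\label{thm: main}
Suppose that $M$ is a countable $\omega$-categorical structure and that the topological group $\aut(M)$ is amenable. Then $\Th(M)$ is G-compact, and it remains so after naming finitely many parameters.
\end{thm}

The proof in \cite{KrPi} adapts the Massicot-Wagner stabilizer theorem \cite{MaWa} to show that two model-theoretic connected components of $\aut(M)$ are equal, and then identifies the quotients by these components with the two Galois groups. Hrushovski, Krupi\'nski and Pillay \cite{HKP2} gave two further proofs. The one for setting (3) uses a strengthened stabilizer theorem from \cite{HKP1}. The one for setting (2) is the simplest earlier proof that we know of. It views the measure of the intersection of two definable sets as a stable real-valued formula, and applies local stability theory in continuous logic.

Here all of this is replaced by Lemma \ref{lem: finite}, a statement about events in a probability space which is proved by a short induction. The idea is as follows. An invariant measure allows us to speak of a random model. Fix a formula, and call two tuples neighbors if, with positive probability, both satisfy this formula over the random model. The sets of neighbors behave like open sets in a Noetherian space, so each orbit has finitely many irreducible components. Two tuples with the same strong type therefore lie in a common component, and so they have a common neighbor. By compactness, their Lascar distance is at most $2$.

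Several ingredients have predecessors. The reduction to finding a common neighbor also underlies \cite[Section 3]{HKP2}, where the neighbor is supplied by stability theory and the same bound $2$ is obtained. Hrushovski \cite[Section 2]{Hr} observed that having intersection of measure zero is an equational relation, and the treatment of equations as closed sets with a chain condition is due to Pillay and Srour \cite{PiSr}. The induction in Lemma \ref{lem: finite} is modeled on the classical decomposition of a Noetherian space \cite[Proposition I.1.5]{Ha}. Our contribution is the use of irreducible components to produce the common neighbor. None of the results just mentioned is assumed below, and the results of \cite{KrPi} on connected components of groups are neither used nor reproved.

The proof of Theorem \ref{thm: main} consists of Section \ref{section: components} and Subsection \ref{subsection: categorical}. In Subsection \ref{subsection: amenable theories}, we drop $\omega$-categoricity and obtain

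\begin{thm}\label{thm: general}
In an amenable theory, every Lascar strong type over $\emptyset$ has diameter at most $2$, and the theory is G-compact.
\end{thm}

With $4$ in place of $2$, this is \cite[Theorem 4.1]{HKP2}. In Subsection \ref{subsection: comments}, we show that $2$ cannot be lowered, even in the situation of Theorem \ref{thm: main}.

\section{A few preliminaries}

Let $\C$ be a monster model of a complete theory $T$. By a model we mean a small elementary submodel of $\C$. Tuples have small, possibly infinite, length. On a given product of sorts, we write $E_L$ for the finest bounded invariant equivalence relation, $E_{KP}$ for the finest bounded $\emptyset$-type-definable one, and $E_{Sh}$ for the intersection of the $\emptyset$-definable ones with finitely many classes. Their classes are the Lascar, Kim-Pillay and Shelah strong types. We have $E_L\subseteq E_{KP}\subseteq E_{Sh}$.

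The {\em Lascar distance} $d(a,b)$ is the least $n$ for which there are tuples $a=a_0,\dots,a_n=b$ such that any two consecutive ones have the same type over some model. It is $\infty$ if there is no such $n$. As in \cite{HKP2}, diameters refer to $d$. The next fact is standard (see \cite{LaPi,CLPZ}).

\begin{fct}\label{fct: Lascar}
i) $a\mathrel{E_L}b$ if and only if $d(a,b)<\infty$.\\
ii) $T$ is G-compact if and only if $E_L=E_{KP}$ on all tuples.
\end{fct}

We use the Ryll-Nardzewski theorem in the following form (see \cite[Section 7.3]{Ho}).

\begin{fct}\label{fct: RN}
Let $M$ be countable and $\omega$-categorical. Then $M$ realizes every type over $\emptyset$ in finitely many variables. On each finite product of sorts, $\aut(M)$ has finitely many orbits, and every $\aut(M)$-invariant subset is $\emptyset$-definable. Any expansion of $M$ by finitely many constants is $\omega$-categorical.
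\end{fct}

A topological group is {\em amenable} if each of its continuous actions on a nonempty compact Hausdorff space preserves a Borel probability measure. The following classical fact \cite{Ri} is needed only for naming parameters.

\begin{fct}\label{fct: open}
Open subgroups of amenable topological groups are amenable.
\end{fct}

For $p(y)\in S(\emptyset)$, let $S_p(M)$ be the compact space of complete types over $M$ extending $p$, and let $[\varphi(c,y)]$ be the clopen subset given by a formula $\varphi(c,y)$. The group $\aut(M)$, with the topology of pointwise convergence, acts continuously on $S_p(M)$, because $[\varphi(c,y)]$ is preserved by the open subgroup fixing the finite tuple $c$.

\section{Measures and irreducible components}\label{section: components}

In this section, $(A_c)_{c\in X}$ is a family of measurable sets in a probability space $(\Omega,\mu)$. The set of {\em neighbors} of $a\in X$ is
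$$N(a):=\{c\in X:\mu(A_a\cap A_c)>0\}.$$

\begin{dfn}
A set $Y\subseteq X$ is {\em irreducible} if, for all $a,b\in X$, whenever $Y$ meets both $N(a)$ and $N(b)$, it meets $N(a)\cap N(b)$. A {\em component} is a maximal irreducible subset of $X$.
\end{dfn}

Note that singletons are irreducible.

\begin{lem}\label{lem: finite}
Suppose that $X$ is countable and that, for some $\varepsilon>0$, each of the numbers $\mu(A_a\cap A_c)$ is either $0$ or at least $\varepsilon$. Then there are finitely many components, and they cover $X$.
\end{lem}

\begin{proof}
For $Y\subseteq X$, put $w(Y):=\mu(\bigcup_{c\in Y}A_c)$. If $c\in Y\cap N(a)$, then $A_a\cap A_c$ is a part of this union which has measure at least $\varepsilon$ and has null intersection with $A_{c'}$ for every $c'\notin N(a)$. Therefore,
\begin{equation}\label{eq: drop}
w(Y\setminus N(a))\leq w(Y)-\varepsilon\quad\text{whenever $Y$ meets $N(a)$.}
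\end{equation}

By induction on $\lfloor w(Y)/\varepsilon\rfloor$, we find a finite family $\F(Y)$ of irreducible sets such that each irreducible subset of $Y$ is contained in a member of $\F(Y)$. If $Y$ is irreducible, take $\F(Y):=\{Y\}$. Otherwise, there are $a,b\in X$ such that $Y$ meets $N(a)$ and $N(b)$ but misses $N(a)\cap N(b)$. Then each irreducible subset of $Y$ misses $N(a)$ or misses $N(b)$. So we can take
$$\F(Y):=\F(Y\setminus N(a))\cup\F(Y\setminus N(b)),$$
where the families on the right exist by \eqref{eq: drop} and the induction hypothesis.

The components are exactly the maximal members of $\F(X)$. They cover $X$, since singletons are irreducible.
\end{proof}

\section{Amenability and G-compactness}

\subsection{The $\omega$-categorical case}\label{subsection: categorical}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $G:=\aut(M)$, and let $p(y)$ be the type over $\emptyset$ of an enumeration of $M\prec\C$. Every realization of $p$ enumerates a model. By amenability, there is a $G$-invariant Borel probability measure $\mu$ on $S_p(M)$.

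We will show that $a\mathrel{E_{Sh}}b$ implies $d(a,b)\leq 2$. By Fact \ref{fct: Lascar}, this gives $E_L=E_{KP}=E_{Sh}$, and hence G-compactness. So assume $a\mathrel{E_{Sh}}b$. We look for a tuple $c$ and $m_1,m_2\models p$ with $a\equiv_{m_1}c\equiv_{m_2}b$. By compactness, it is enough to show that for each finite set $\Delta$ of formulas $\psi(x,y)$ without parameters, the set
\begin{equation}\label{eq: goal}
p(y_1)\cup p(y_2)\cup\{\psi(a,y_1)\leftrightarrow\psi(z,y_1),\ \psi(b,y_2)\leftrightarrow\psi(z,y_2):\psi\in\Delta\}
\end{equation}
is consistent. Only finitely many coordinates of $a$ and $b$ occur here, so we may assume that $a$ and $b$ are finite. The hypothesis and the desired conclusion depend only on $\tp(ab)$, so we may also assume that $a$ and $b$ lie in $M$.

Consider the finitely many conjunctions $\varphi(x,y)$ obtained by choosing $\psi$ or $\neg\psi$ for each $\psi\in\Delta$. The sets $[\varphi(a,y)]$ cover $S_p(M)$, so we can fix such a $\varphi$ with $\mu([\varphi(a,y)])>0$. Let $X$ be the $G$-orbit of $a$, and put
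$$A_c:=[\varphi(c,y)]\quad\text{for }c\in X.$$
By invariance of $\mu$, each $A_c$ has positive measure, and $\mu(A_c\cap A_{c'})$ depends only on the $G$-orbit of $(c,c')$. In particular, $G$ permutes the components. As there are finitely many orbits of pairs, Lemma \ref{lem: finite} applies.

Thus, on the tuples from $M$ of the same sorts as $a$, the relation ``belonging to exactly the same components'' is a $G$-invariant equivalence relation with finitely many classes. By Fact \ref{fct: RN}, it is $\emptyset$-definable, so it holds between $a$ and $b$. Since the components cover $X$, some component $Z$ contains both $a$ and $b$.

Now $a\in Z\cap N(a)$ and $b\in Z\cap N(b)$, so irreducibility gives $c\in N(a)\cap N(b)$. In particular, $A_a\cap A_c$ and $A_b\cap A_c$ are nonempty. Hence, there are $m_1,m_2\models p$ in $\C$ such that
$$\models\varphi(a,m_1)\wedge\varphi(c,m_1)\quad\text{and}\quad\models\varphi(b,m_2)\wedge\varphi(c,m_2).$$
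As $\varphi$ decides every formula in $\Delta$, the triple $(c,m_1,m_2)$ realizes \eqref{eq: goal}. So $\Th(M)$ is G-compact.

Finally, any finite set of parameters is conjugate to a set $F\subseteq M$. Naming $F$ yields an $\omega$-categorical structure whose automorphism group $\aut(M/F)$ is open in $G$, and so is amenable by Fact \ref{fct: open}. By what we have just proved, the theory of this structure is G-compact.
\end{proof}

\subsection{Amenable theories}\label{subsection: amenable theories}

Following \cite{HKP2}, a complete theory $T$ is {\em amenable} if for every $p\in S(\emptyset)$, in possibly infinitely many variables, there is an $\aut(\C)$-invariant Borel probability measure on $S_p(\C)$. In this generality there need not be a gap $\varepsilon$ as in Lemma \ref{lem: finite}. However, the splitting procedure from its proof still stops after countably many steps.

\begin{lem}\label{lem: bounded}
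For an arbitrary family $(A_c)_{c\in X}$ of measurable sets in a probability space, there are at most $2^{\aleph_0}$ components, and they cover $X$.
\end{lem}

\begin{proof}
The union of a chain of irreducible sets is irreducible. So, by Zorn's lemma, each singleton is contained in a component.

For every $Y\subseteq X$ which is not irreducible, fix $a_0(Y),a_1(Y)\in X$ such that $Y$ meets $N(a_0(Y))$ and $N(a_1(Y))$ but misses their intersection. Given a component $Z$, we define a decreasing sequence of sets $Y_\alpha\supseteq Z$. Start with $Y_0:=X$, take intersections at limit steps, and stop as soon as $Y_\alpha$ is irreducible. If $Y_\alpha$ is not irreducible, then, since $Z\subseteq Y_\alpha$ is, there is $i_\alpha\in\{0,1\}$ such that $Z$ misses $N(b_\alpha)$ for $b_\alpha:=a_{i_\alpha}(Y_\alpha)$. Put $Y_{\alpha+1}:=Y_\alpha\setminus N(b_\alpha)$, and pick $c_\alpha\in Y_\alpha\cap N(b_\alpha)$.

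The sets $A_{b_\alpha}\cap A_{c_\alpha}$ have positive measure. Their pairwise intersections are null, because $c_\beta\notin N(b_\alpha)$ for $\alpha<\beta$. Hence, the construction stops at a countable ordinal $\gamma$, and $Y_\gamma=Z$ by maximality of $Z$. The sequence $(i_\alpha)_{\alpha<\gamma}$ determines all the sets $Y_\alpha$, and so it determines $Z$. There are only $2^{\aleph_0}$ binary sequences of countable length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Let $p(y)$ be the type of an enumeration of a model, and let $\mu$ be an $\aut(\C)$-invariant Borel probability measure on $S_p(\C)$. Assume $a\mathrel{E_L}b$. We check that \eqref{eq: goal} is consistent for each finite $\Delta$.

As before, choose a conjunction $\varphi$ deciding every formula in $\Delta$ with $\mu([\varphi(a,y)])>0$. Let $X$ be the $\aut(\C)$-orbit of $a$, and put $A_c:=[\varphi(c,y)]\subseteq S_p(\C)$ for $c\in X$. These sets have positive measure, and $\aut(\C)$ permutes the components. By Lemma \ref{lem: bounded}, ``belonging to exactly the same components'' is an invariant equivalence relation with at most $2^{2^{\aleph_0}}$ classes. It is therefore coarser than $E_L$, so some component contains both $a$ and $b$. Irreducibility gives $c\in N(a)\cap N(b)$, and we realize \eqref{eq: goal} exactly as in the proof of Theorem \ref{thm: main}.

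By compactness and Fact \ref{fct: Lascar}(i), we conclude that
$$a\mathrel{E_L}b\iff(\exists c)(\exists m_1,m_2\models p)\;(a\equiv_{m_1}c\equiv_{m_2}b).$$
This gives the bound on the diameter. The right-hand side is type-definable over $\emptyset$, so $E_L=E_{KP}$, and $T$ is G-compact.
\end{proof}

\subsection{Comments}\label{subsection: comments}

When $M$ is $\omega$-categorical and $\aut(M)$ is extremely amenable, Lascar strong types have diameter at most $1$ (see the last remark of \cite{KrPi}). Amenability is not enough for this, so the bound $2$ in both proofs above is optimal.

\begin{ex}
Let $V$ be the symplectic space over $\mathbb F_2$ with symplectic basis $(e_i,f_i)_{i<\omega}$, and let $M$ be $V$ with a constant for $e_0$. Then $M$ is $\omega$-categorical, $\aut(M)$ is amenable, and $d(e_1,e_1+e_0)=2$.
\end{ex}

\begin{proof}
Let $V_n$ be the span of $\{e_i,f_i:i\leq n\}$. By Witt's theorem, an isometry between subspaces of $V_n$ extends to an isometry of $V_n$, and hence to an isometry of $V$ which is the identity on $V_n^\perp$. It follows that $M$ is $\omega$-categorical with quantifier elimination, and that the increasing union of the finite groups $\aut(M/V_n^\perp)$ is dense in $\aut(M)$. Having a dense locally finite subgroup, $\aut(M)$ is amenable.

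By quantifier elimination, the sequences $(e_1,e_2,e_3,\dots)$ and $(e_1+e_0,e_2,e_3,\dots)$ are indiscernible. So $e_1\mathrel{E_{Sh}}e_2\mathrel{E_{Sh}}e_1+e_0$, and $d(e_1,e_1+e_0)\leq 2$ by the proof of Theorem \ref{thm: main}. On the other hand, every model contains a vector $m$ with $\langle e_0,m\rangle=1$, and then $\langle e_1,m\rangle\neq\langle e_1+e_0,m\rangle$. Thus, $e_1$ and $e_1+e_0$ have different types over every model.
\end{proof}

\end{document}
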